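\documentclass[notitlepage,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bnu}{\bar\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
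\newcommand{\dv}{\operatorname{div}}

\title{Sharp Rates for Nash Equilibria of Strategic Servers\\ in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the game of Bayraktar, Budhiraja and Cohen in which $n$ servers control the rates of $n$ weakly interacting, critically loaded queues. Let $e_n$ be the heavy traffic parameter. We show that every solution of the limiting mean field game (MFG) yields a decentralized strategy profile with Nash gap $O(n^{-1/2}+e_n^{-1/2})$, up to the errors in the initial data and in the expansion of the rates. The drift may depend on the mean field, and the Hamiltonian may have several minimizers. Under a strong convexity condition the gap is $O(n^{-1}+e_n^{-1})$. If the game is also monotone, then conversely every closed-loop $\eps$-Nash equilibrium is within $O(\sqrt\eps+n^{-1/2}+e_n^{-1/2})$ of the MFG solution. All three rates are optimal. The costs need not be differentiable in the state or in the measure. We also show that uniqueness of the MFG solution cannot replace monotonicity.

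\medskip\noindent{\bf AMS Classification:} 60K25, 91A16, 91A15, 60K35, 93E20.

\medskip\noindent{\bf Keywords:} Heavy traffic, strategic servers, mean field games, convergence rates, closed-loop equilibria, reflected diffusions.
\end{abstract}

\section{Introduction}

In many service and communication systems, each server sets its own rates and pays a cost that depends on congestion elsewhere. Bayraktar, Budhiraja and Cohen \cite{BBC} modeled this by $n$ critically loaded queues with finite buffers. The nominal rates are of order $e_n\to\infty$, the controls change them by order $\sqrt{e_n}$, and the queues interact through their empirical measure. They identified a limiting MFG for a reflected diffusion, and proved that its solution gives an asymptotic Nash equilibrium \cite[Theorem 4.1]{BBC}. That theorem assumes that the drift has no mean field term, that the Hamiltonian has a unique minimizer, and that all queues start near one point. It gives no rate, and it does not address the other equilibria of the queueing game.

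\medskip\noindent Here we remove these three assumptions, find the optimal rates, and prove a converse. No relation between $n$ and $e_n$ is imposed. We measure a strategy profile by its \emph{Nash gap}, the most that one server can save by deviating with full knowledge of all the queues.

\medskip\noindent Mean field games originate in \cite{LL,HMC}. For diffusion games, approximate equilibria are built from MFG solutions in \cite{CD} with a rate, and in \cite{La20} under weak assumptions without one. Gaps of order $1/n$ are known for linear-quadratic games \cite{HY} and smooth finite state games \cite{BHK}. A qualitative limit theory for reflected diffusions is given in \cite{BWY}, and a numerical scheme for the present MFG in \cite{BBC2}. In the converse direction, rates for closed-loop equilibria were obtained through the master equation in \cite{CDLL}. See \cite{Ri} for Neumann conditions, \cite{MZ} for less regular data and \cite{AL} for sharp propagation of chaos. The works \cite{PT,CJR} obtain rates without the master equation. These results concern exact equilibria of diffusion games and rest on equations that characterize them. Lacker \cite{La20} treats all approximate closed-loop equilibria, by compactness and hence without a rate. We know of no earlier rate, and no converse, in the joint heavy traffic and many-player limit. We also know of no sharp rate covering all approximate closed-loop equilibria of a monotone game with Lipschitz costs.

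\medskip\noindent The proofs have three ingredients. The first is a lattice version of the value function, built by comparing fluxes as in finite volume methods \cite{EGH}. It has first order accuracy although the data are not smooth. The second is a change of measure to independent queues, as in \cite{La18}. The third is a Hellinger bound: a deviation of size $\cD$ costs its author at least $c\cD^2$, while it changes the expectation of an error term of size $\theta$ by at most $C\theta\cD$. For the converse we also use Lacker's observation \cite{La20} that the densities of different players' deviations are orthogonal martingales. We apply the monotonicity condition of \cite{LL} to the empirical measure reweighted by these densities.

\medskip\noindent Write $\theta_n$ for $n^{-1/2}+e_n^{-1/2}$ plus the errors in the initial data and in the rates; see \eqref{theta}. Our contributions are the following.
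\begin{itemize}\itemsep0em
\item Under Lipschitz conditions alone, the MFG has a solution, and each solution gives a decentralized profile with gap $O(\theta_n)$ (Theorems \ref{thm:exist} and \ref{thm:first}).
\item Under a strong convexity condition, the feedback of \cite{BBC} has gap $O(\theta_n^2)$ (Theorem \ref{thm:second}).
\item If the game is also monotone, every profile with average gap $\eps$ is within $O(\sqrt\eps+\theta_n)$ of the MFG solution (Theorem \ref{thm:conv}).
\item These rates are attained, and the converse fails if monotonicity is replaced by uniqueness of the MFG solution (Propositions \ref{prop:sharp} and \ref{prop:sun}).
\end{itemize}
For the rates we need the arrival and service rates to be separately Lipschitz in the measure, whereas \cite{BBC} imposes regularity only on their difference. Remark \ref{rem:rough} gives convergence without this condition. We do not describe the limits of equilibria in non-monotone games.

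\medskip\noindent Section \ref{sec:model} sets up the game and Section \ref{sec:mfg} treats the MFG. Section \ref{sec:direct} proves the gap estimates, Section \ref{sec:conv} proves the converse, and Section \ref{sec:ex} contains the examples.

\subsection{Notation}
We write $\cP(\cdot)$ for the probability measures on a space, $W_1$ for the Wasserstein distance of order one, and $\langle\phi,\eta\rangle=\int\phi\,d\eta$. Total variation is $\|\cdot\|_{TV}$ and relative entropy is $\Ent(\cdot|\cdot)$. The symbols $D_t,D,D^2$ denote the time derivative and the first two space derivatives. The norm of $L^2(0,L)$ is $\|\cdot\|$, and
\[
[q]_\tau=\Big(\int_0^\tau t^{-3/4}\|q(t)\|^2dt\Big)^{1/2}.
\]
For random variables, $\|\cdot\|_p$ is the $L^p$ norm. Constants $C,c>0$ may change from line to line. They depend only on $T,L,a,U$ below and on the constants in the assumptions.

\section{The $n$-server game}\label{sec:model}

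\subsection{Diffusion scaling}
Fix $T,L,a>0$, a compact set $U\subset\R$ and a sequence $e_n\to\infty$. Put $h=e_n^{-1/2}$, and assume that the buffer size $N=L/h$ is an integer. The scaled queue lengths $X^1,\dots,X^n$ take values in $S=\{x_k=kh:0\le k\le N\}$. Their empirical measure is $\nu^n(t)=\frac1n\sum_i\delta_{X^i(t)}$. When server $i$ uses the action $u$, the process $X^i$ jumps by $h$ and by $-h$ at the respective rates
\begin{equation}\label{rates}
\Big(\frac a{h^2}+\frac{\lambda_n(t,\nu^n,X^i,u)}h\Big)1_{\{X^i<L\}},\qquad
\Big(\frac a{h^2}+\frac{\mu_n(t,\nu^n,X^i,u)}h\Big)1_{\{X^i>0\}}.
\end{equation}
No two jumps are simultaneous. The functions $\lambda_n,\mu_n$ are Borel, and
\[
|\lambda_n-\lambda|+|\mu_n-\mu|\le\delta_n\to0
\]
for bounded Borel functions $\lambda,\mu$. The drift is $b=\lambda-\mu$. This is the model of \cite{BBC}, with $a=\hat\lambda=\hat\mu$. We take $n$ so large that $\delta_n\le1$, $h\le\frac12(1\wedge L)$, and the brackets in \eqref{rates} lie in $[a/(2h^2),2a/h^2]$. The scaled idleness and rejection processes are given by
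\[
dY^i=(a/h+\mu_n)1_{\{X^i=0\}}dt,\qquad dR^i=(a/h+\lambda_n)1_{\{X^i=L\}}dt.
\]

\subsection{Strategies and costs}
We allow mixed actions, that is, elements of $\cP(U)$. Every function of $u$, including $|u-u'|^2$, is then integrated against the action. Remark \ref{rem:pure} shows that mixing can be avoided.

A \emph{strategy} is a $\cP(U)$-valued predictable functional of the paths of all $n$ queues. Thus the servers observe each other's queues, but not each other's actions. A profile $\alpha=(\alpha^1,\dots,\alpha^n)$ determines the law of the queues, and the cost of server $i$ is
\begin{align*}
J^i(\alpha)=\E\Big[&\int_0^Tf(t,\nu^n(t),X^i(t),\alpha^i(t))\,dt+g(\nu^n(T),X^i(T))\\
&+\int_0^Ty(t,\nu^n(t))\,dY^i(t)+\int_0^Tr(t,\nu^n(t))\,dR^i(t)\Big].
\end{align*}
\begin{definition}
The Nash gap of server $i$ is $\Gap_i(\alpha)=J^i(\alpha)-\inf_\beta J^i(\beta,\alpha^{-i})$, where the infimum is over all strategies.
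\end{definition}
An $\eps$-Nash equilibrium is a profile whose gaps are all at most $\eps$. The initial states are arbitrary and deterministic. Random initial states are covered by conditioning on them and averaging our bounds.

We will often change measure. Let $\PP,\PP'$ be two laws under which the $2n$ types of jumps have predictable rates $\kappa_j,\kappa_j'$ of the form \eqref{rates}. Let $Z$ be the density process of $\PP'$ with respect to $\PP$, and put
\[
A(t)=\int_0^t\sum_j\frac{(\kappa_j-\kappa_j')^2}{\kappa_j}\,ds\qquad(0/0=0).
\]
Each summand is at most $2/a$ times the squared difference of the corresponding values of $\lambda_n$ or $\mu_n$. Girsanov's formula for point processes \cite[Chapter VI]{Br} and the inequality $(\sqrt z-1)^2\le z-1-\log z$ give
\begin{equation}\label{girs}
Z^2e^{-A}\text{ is a $\PP$-martingale},\qquad \E\big(\sqrt{Z(t)}-1\big)^2\le\Ent(\PP|\PP')\le C\,\E A(T).
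\end{equation}
Writing $Z-1=(\sqrt Z-1)(\sqrt Z+1)$, we get for every random variable $\Xi$
\begin{equation}\label{hell}
|\E'\Xi-\E\Xi|\le C\,(\E A(T))^{1/2}\big((\E\Xi^2)^{1/2}+(\E'\Xi^2)^{1/2}\big).
\end{equation}

\section{The MFG}\label{sec:mfg}

The following assumption is in force throughout.
\begin{assumption}\label{A1}
(a) The functions $b,f,g,y,r$ are uniformly Lipschitz in $(\eta,x,u)$, where $\eta\in\cP([0,L])$ carries the metric $W_1$, and uniformly $\frac12$-H\"older in $t$.

(b) The functions $\lambda,\mu$ are uniformly Lipschitz in $\eta$.
\end{assumption}

\subsection{Description of the MFG}
Fix an initial law $\nu_0$. Given a flow of measures $\nu$, a representative server controls the diffusion
\[
d\bar X=b(t,\nu(t),\bar X,\alpha(t))\,dt+\sqrt{2a}\,dB+d\bar Y-d\bar R,\qquad \bar X(0)\sim\nu_0,
\]
reflected in $[0,L]$ by $\bar Y$ and $\bar R$. Its cost is $J^i$ with $(\nu,\bar X,\bar Y,\bar R)$ in place of $(\nu^n,X^i,Y^i,R^i)$. For any drift bounded by $\sup|b|$, the law of $\bar X(t)$ has a positive density bounded by $Ct^{-1/2}$, and these laws form a flow with $W_1(\nu(t),\nu(s))\le C_0|t-s|^{1/2}$. Let $\cM$ be the compact convex set of all flows with this H\"older bound.
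\begin{definition}
A solution of the MFG is a pair $(\bnu,\gamma)$, where $\bnu\in\cM$ and $\gamma:[0,T]\times[0,L]\to\cP(U)$ is a Borel feedback. We require that $\gamma$ be optimal for $\bnu$, and that under $\gamma$ the law of $\bar X(t)$ be $\bnu(t)$ for all $t$.
\end{definition}
Put $\cH(t,\eta,x,u,p)=f(t,\eta,x,u)+b(t,\eta,x,u)p$ and $H=\min_{u\in U}\cH$. When the minimizer is always unique we call it $\hat\alpha(t,\eta,x,p)$. It is then continuous.

\subsection{The stochastic control problem}
The terminal cost is only Lipschitz and need not be compatible with the boundary conditions, so we work with mild solutions. Let $P_t$ and $p_t(x,z)$ be the Neumann semigroup and kernel of $aD^2$ on $[0,L]$. Even periodic extension and the cosine expansion give, for $0<t\le T$,
\begin{equation}\label{heat}
\begin{gathered}
\|DP_t\phi\|_\infty+t^{1/2}\|D^2P_t\phi\|_\infty+\Big(\int_0^T\|D^2P_s\phi\|^2ds\Big)^{1/2}\le C\Lip(\phi),\\
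\|DP_t\psi\|_\infty\le Ct^{-1/2}\|\psi\|_\infty,\qquad \|DP_t\psi\|\le Ct^{-1/2}\|\psi\|,\\
t\|Dp_t(\cdot,z)\|_\infty+t^{3/4}\|Dp_t(\cdot,z)\|+t^{5/4}\|D^2p_t(\cdot,z)\|\le C.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:max}
Let $\mathcal A\ge0$ be a self-adjoint operator with an orthonormal eigenbasis in a Hilbert space, and define $[\cdot]_\tau$ with the norm of that space. Then
\[
\Big[t\mapsto\int_t^\tau\mathcal Ae^{-(s-t)\mathcal A}z(s)\,ds\Big]_\tau\le C[z]_\tau
\]
with an absolute constant.
\end{lemma}
\begin{proof}
It suffices to treat a number $\mathcal A\ge0$. By Jensen's inequality the squared integral is at most $\int_t^\tau\mathcal Ae^{-(s-t)\mathcal A}z(s)^2ds$. Now use Fubini's theorem and the bound $\int_0^st^{-3/4}\mathcal Ae^{-(s-t)\mathcal A}dt\le Cs^{-3/4}$, which follows by splitting at $s/2$.
\end{proof}

For $0<\tau\le T$ consider the linear problem
\begin{equation}\label{lin}
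D_tv+aD^2v+\psi=0,\quad v(\tau)=\phi,\quad Dv(t,0)=-\bar y(t),\quad Dv(t,L)=\bar r(t).
\end{equation}
Its mild solution is
\begin{equation}\label{mild}
v(t)=P_{\tau-t}\phi+\int_t^\tau\big(P_{s-t}\psi(s)+a\bar y(s)p_{s-t}(\cdot,0)+a\bar r(s)p_{s-t}(\cdot,L)\big)ds.
\end{equation}

\begin{lemma}\label{lem:reg}
Suppose that the supremum norms of $\phi,\psi,\bar y,\bar r$, the Lipschitz constant of $\phi$ and the $\frac12$-H\"older constants of $\bar y,\bar r$ are at most $C$. Then $|v|+|Dv|\le C$, the function $Dv(t,\cdot)$ is continuous for $t<\tau$, and \eqref{lin} holds almost everywhere. Moreover, $[D^2v]_\tau\le C\tau^{-3/8}$ and
\[
|D^2v(t,x)|\le C(\tau-t)^{-1/2}+q(t,x)\quad\text{for some $q$ with }[q]_\tau\le C.
\]
\end{lemma}
\begin{proof}
Let $\chi_t(x)=-\bar y(t)x+(\bar y(t)+\bar r(t))x^2/(2L)$. Integration by parts shows that, up to a bounded function of $t$ alone,
\begin{align*}
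v(t)={}&\chi_t+P_{\tau-t}(\phi-\chi_t)+\int_t^\tau P_{s-t}\psi(s)\,ds\\
&+a\int_t^\tau\big((\bar y(s)-\bar y(t))p_{s-t}(\cdot,0)+(\bar r(s)-\bar r(t))p_{s-t}(\cdot,L)\big)ds.
\end{align*}
The assertions on $v$ and $Dv$ follow from \eqref{heat}. The second derivative of the first term is bounded. That of the second term is at most $C(\tau-t)^{-1/2}$, and its $[\cdot]_\tau$ norm is at most $C\tau^{-3/8}$. To see the latter, use the pointwise bound on $[0,\tau/2]$ and the integral bound in \eqref{heat} on $[\tau/2,\tau]$, applied to $\phi$, $x$ and $x^2$. Lemma \ref{lem:max} applies to the third term. The second derivative of the last term has $L^2$ norm at most $C\int_t^\tau(s-t)^{-3/4}ds$.

For almost every $t$, the last three terms lie in the domain of the Neumann Laplacian. This gives the boundary conditions. The equation then follows by testing \eqref{mild} against cosines.
\end{proof}

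For a reflected diffusion with bounded progressive drift $\beta$, It\^o's formula gives
\begin{equation}\label{ito}
\E\Big[\phi(\bar X(\tau))+\int_0^\tau(\psi-\beta Dv)(t,\bar X(t))\,dt+\int_0^\tau\bar y\,d\bar Y+\int_0^\tau\bar r\,d\bar R\Big]=\E v(0,\bar X(0)).
\end{equation}
For nonsmooth data this follows by smoothing, using \eqref{heat} and the density bound.

\begin{proposition}\label{prop:hjb}
For $\nu\in\cM$ there is a unique $V_\nu$ with bounded gradient that satisfies \eqref{mild} with
\[
\tau=T,\quad\phi=g(\nu(T),\cdot),\quad\psi=H(t,\nu(t),x,DV_\nu),\quad\bar y=y(t,\nu(t)),\quad\bar r=r(t,\nu(t)).
\]
It obeys the bounds of Lemma \ref{lem:reg}, and the optimal cost is $\langle V_\nu(0),\nu_0\rangle$. A feedback $\gamma$ is optimal if and only if
\[
\cH(t,\nu(t),x,\gamma(t,x),DV_\nu(t,x))=H(t,\nu(t),x,DV_\nu(t,x))\quad\text{for a.e. }(t,x).
\]
\end{proposition}
\begin{proof}
The function $H$ is uniformly Lipschitz in $p$. By \eqref{heat}, the resulting equation for $DV_\nu$ is a contraction in the norm $\sup e^{-K(T-t)}|\cdot|$ when $K$ is large. By \eqref{ito}, the cost of any control is $\langle V_\nu(0),\nu_0\rangle+\E\int_0^T(\cH-H)\,dt$. Minimizing feedbacks exist by measurable selection, and $\bar X(t)$ has a positive density.
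\end{proof}

\subsection{Existence of a solution}
\begin{theorem}\label{thm:exist}
The MFG has a solution.
\end{theorem}
\begin{proof}
We use the relaxed control method of \cite{La15}. Identify a feedback with the measure $\gamma(t,x)(du)\,dt\,dx$. Under weak convergence the feedbacks form a compact convex set. To $(\nu,\gamma)$ assign the set of pairs $(\nu',\gamma')$ such that $\nu'$ is the flow of the diffusion with drift $b(t,\nu(t),x,\gamma(t,x))$ and $\gamma'$ is optimal for $\nu$. This set is nonempty and convex. By the Kakutani--Fan--Glicksberg theorem it suffices to show that the graph is closed.

Let $(\nu_j,\gamma_j)\to(\nu,\gamma)$, and put $\Delta_j(t)=\|DV_{\nu_j}(t)-DV_\nu(t)\|$. By \eqref{heat} and \eqref{mild},
\[
\Delta_j(t)\le C(T-t)^{-1/2}\sup_sW_1(\nu_j(s),\nu(s))+C\int_t^T(s-t)^{-1/2}\Delta_j(s)\,ds.
\]
Iterating once and applying Gronwall's lemma gives $\Delta_j(t)\to0$ for $t<T$. Hence the optimality condition $\iint(\cH-H)\,dt\,dx=0$ passes to the limit.

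The drifts $b_j$ converge weak-$*$ in $L^\infty$. The corresponding densities satisfy
\[
m_j(t,x)=\int p_t(z,x)\,\nu_0(dz)+\int_0^t\!\int D_zp_{t-s}(z,x)\,(b_jm_j)(s,z)\,dz\,ds,
\]
and are bounded in $L^2(dt\,dx)$. The integral operator here is compact on $L^2$: removing $t-s<\eps$ changes it by $O(\sqrt\eps)$ in norm and leaves a bounded kernel. So the $m_j$ are precompact. Every limit solves the limiting equation, whose solution is unique by Gronwall's lemma. Thus the flows converge.
\end{proof}

\section{Approximate Nash equilibria}\label{sec:direct}

Fix any solution $(\bnu,\gamma)$ of the MFG and write $V=V_{\bnu}$. Put
\begin{equation}\label{theta}
\theta_n=n^{-1/2}+e_n^{-1/2}+\delta_n+W_1(\nu^n(0),\nu_0),
\end{equation}
and let $W(t)=W_1(\nu^n(t),\bnu(t))$ and $W^*=\sup_{t\le T}W(t)$.

Divide $[0,L]$ into $N+1$ cells $I_k=[z_k,z_{k+1}]$, where $z_k=k\ell$ and $\ell=L/(N+1)$. Then $x_k\in I_k$. Let $\Pi\psi(x_k)$ be the average of $\psi$ over $I_k$. We consider two feedbacks on the lattice:
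\[
\bar\pi(t,x_k)=\frac1\ell\int_{I_k}\gamma(t,z)\,dz,\qquad \hat\pi(t,x_k)=\hat\alpha(t,\bnu(t),x_k,DV(t,x_k)).
\]
The second is defined when the minimizer is unique, and is the one used in \cite{BBC}. A lattice feedback $\pi$ also denotes the profile in which each server $i$ plays $\pi(t,X^i(t-))$.

\begin{theorem}\label{thm:first}
Under Assumption \ref{A1}, the profile $\pi=\bar\pi$ satisfies, for every $i$,
\begin{equation}\label{first}
\Gap_i(\pi)+|J^i(\pi)-V(0,X^i(0))|+\E W^*\le C\theta_n.
\end{equation}
If $\cH$ always has a unique minimizer, the same holds for $\hat\pi$ with $C\theta_n+o(1)$ on the right.
\end{theorem}

The next assumption is our strong convexity condition.

\begin{assumption}\label{A2}
(a) For every $M$ there is $c>0$ such that, for $|p|\le M$,
\[
\cH(t,\eta,x,u,p)-H(t,\eta,x,p)\ge c|u-\hat\alpha(t,\eta,x,p)|^2.
\]

(b) For $\varphi=b$ and $\varphi=f$, the increment $\varphi(t,\eta,x,u)-\varphi(t,\eta,x,u')$ is Lipschitz in $(\eta,x)$ with constant $C|u-u'|$.

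(c) The functions $\lambda,\mu$ are uniformly Lipschitz in $u$. The remainders $\lambda_n-\lambda$ and $\mu_n-\mu$ are Lipschitz in $u$ with constant $\delta_n$.
\end{assumption}
For example, this holds if $U$ is an interval, the remainders vanish, the rates are affine in $u$ with Lipschitz coefficients, and $f$ is uniformly convex in $u$ with $\partial_uf$ Lipschitz in $(\eta,x)$.

\begin{theorem}\label{thm:second}
Under Assumptions \ref{A1} and \ref{A2}, the profile $\hat\pi$ satisfies \eqref{first}, and
\[
\Gap_i(\hat\pi)\le C\theta_n^2\qquad\text{for every }i.
\]
\end{theorem}

Section \ref{sec:one} gives estimates for a single queue and Section \ref{sec:emp} controls $W^*$. The two theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\subsection{Estimates for one queue}\label{sec:one}
We identify a function on $S$ with the step function that is constant on the cells. For $1\le k\le N$ put $(\nabla w)_k=(w(x_k)-w(x_{k-1}))/h$, and set $(\nabla w)_0=(\nabla w)_{N+1}=0$. For a vector $\Phi=(\Phi_0,\dots,\Phi_{N+1})$ put $\dv\Phi(x_k)=(\Phi_{k+1}-\Phi_k)/h$ and $\|\Phi\|^2=h\sum_k\Phi_k^2$.

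The operator $a\dv\nabla$ generates the uncontrolled queue. Let $hp^h_t(x,z)$ be its symmetric transition matrix. For $0<t\le T$,
\begin{equation}\label{latheat}
p^h_t\le Ct^{-1/2},\qquad\|\nabla p^h_t(x,\cdot)\|\le Ct^{-3/4},\qquad h\sum_k|(\nabla p^h_t(x,\cdot))_k|\le Ct^{-1/2}.
\end{equation}
The first two bounds follow from the discrete cosine expansion, in which the $j$th decay rate $4ah^{-2}\sin^2(\pi j/(2N+2))$ is comparable to $j^2$. For the third, the chain is a folded simple random walk on $\mathbb Z$. The law of that walk is unimodal with maximum at most $Cht^{-1/2}$, so the sum of the absolute differences of its neighboring values is at most twice this.

In this subsection $X$ is a queue with rates \eqref{rates}, where $\lambda_n,\mu_n$ may be any predictable processes obeying the same bounds.

\begin{lemma}\label{lem:queue}
(i) We have $\PP(X(t)=x)\le Cht^{-1/2}$. Hence, for every function $q$ on $[0,\tau]\times S$,
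\[
\E\int_0^\tau q(t,X(t))^2dt\le C\tau^{1/4}[q]_\tau^2,\qquad \E\int_0^\tau|q(t,X(t))|\,dt\le C\tau^{5/8}[q]_\tau.
\]

(ii) The variable $\Lambda=ah^{-1}\int_0^T1_{\{X(t)\in\{0,L\}\}}dt$ satisfies $\|\Lambda\|_4\le C$.

(iii) The oscillation $O$ of $X$ on an interval of length $s$ satisfies $\E O^2\le Cs$ and $\E O^4\le Cs(s+h^2)$.
\end{lemma}
\begin{proof}
(i) Let $m(t)=h^{-1}\max_x\PP(X(t)=x)$. Dynkin's formula for $s\mapsto p^h_{t-s}(X(s),x)$ and \eqref{latheat} give
\[
m(t)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}m(s)\,ds.
\]
Iterate once and apply Gronwall's lemma.

(ii) The generator applied to $(x-L/2)^2$ is at most $C$ in the interior and at most $-c/h$ at the endpoints. So $c\Lambda$ is at most $C$ plus the terminal value of a martingale with bounded predictable bracket and bounded jumps.

(iii) The triple $(X,Y,R)$ solves the Skorohod problem on $[0,L]$. Its input is a bounded drift plus a martingale with jumps of size $h$ and bracket growing at a bounded rate. The constrained path is a Lipschitz function of the input in the supremum norm \cite{KLRS}. The claim follows from the Burkholder--Rosenthal inequalities.
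\end{proof}

Let $\tilde\Pi=(\ell/h)\Pi$, so that $|\tilde\Pi\psi-\Pi\psi|\le Ch\|\psi\|_\infty$.

\begin{lemma}\label{lem:lattice}
Let $v$ be as in Lemma \ref{lem:reg}. There is a function $w$ on $[0,\tau]\times S$ with the following properties. Put $\Phi_k=(\nabla w)_k$ for $1\le k\le N$, $\Phi_0=-\bar y$ and $\Phi_{N+1}=\bar r$. Then
\begin{equation}\label{lateq}
D_tw+a\dv\Phi+\tilde\Pi\psi=0,\qquad w(\tau)=\tilde\Pi\phi,\qquad \max_{x\in S}|w(0,x)-v(0,x)|\le Ch.
\end{equation}
Moreover, the error
\[
\cE(t,x_k)=\max_{j\in\{k,k+1\}}\sup_{z\in I_k}|\Phi_j(t)-Dv(t,z)|
\]
satisfies $[\cE]_\tau\le Ch\tau^{-3/8}$.
\end{lemma}
\begin{proof}
Put $F_k=Dv(t,z_k)$ for $0\le k\le N+1$. Integrating \eqref{lin} over a cell gives
\[
D_t\tilde\Pi v+a\dv F+\tilde\Pi\psi=0.
\]
Let $\varrho_k=(\nabla\tilde\Pi v)_k-F_k$ for $1\le k\le N$, and $\varrho_0=\varrho_{N+1}=0$. The number $(\nabla\tilde\Pi v)_k$ is $(\ell/h)^2$ times a weighted average of $Dv$ over $I_{k-1}\cup I_k$. Therefore
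\begin{equation}\label{flux}
|\varrho_k|\le Ch+\int_{I_{k-1}\cup I_k}|D^2v|\,dz,\qquad[\varrho]_\tau\le Ch\tau^{-3/8}.
\end{equation}
Define $w=\tilde\Pi v+\tilde w$, where
\[
\tilde w(t)=a\int_t^\tau e^{(s-t)a\dv\nabla}\dv\varrho(s)\,ds.
\]
Then $\Phi=F+\varrho+\nabla\tilde w$, and the first two claims in \eqref{lateq} follow.

On vectors vanishing at $0$ and $N+1$, the operator $\mathcal A=-a\nabla\dv$ is symmetric and nonnegative, and $\nabla\tilde w(t)=-\int_t^\tau\mathcal Ae^{-(s-t)\mathcal A}\varrho(s)\,ds$. Lemma \ref{lem:max} gives $[\nabla\tilde w]_\tau\le C[\varrho]_\tau$. The oscillation of $Dv$ on $I_k$ is at most $\int_{I_k}|D^2v|$, so the bound on $\cE$ follows.

Finally, sum by parts in the formula for $\tilde w(0)$, and insert the pointwise bound on $D^2v$ into \eqref{flux}. By \eqref{latheat},
\[
|\tilde w(0,x)|\le Ch\int_0^\tau\Big(t^{-1/2}\big(1+(\tau-t)^{-1/2}\big)+t^{-3/4}\|q(t)\|\Big)dt\le Ch(1+[q]_\tau).
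\]
Since $|\tilde\Pi v-v|\le Ch$ on $S$, this proves the last claim in \eqref{lateq}.
\end{proof}

The boundary values of $\Phi$ were chosen so that the reflection costs supply the missing jumps at $0$ and $L$. Thus Dynkin's formula and \eqref{lateq} give, with $k=X(t)/h$,
\begin{equation}\label{dynkin}
\E\Big[w(\tau,X(\tau))+\int_0^\tau\bar y\,dY+\int_0^\tau\bar r\,dR\Big]
=w(0,X(0))+\E\int_0^\tau\big(\lambda_n\Phi_{k+1}-\mu_n\Phi_k-\tilde\Pi\psi\big)dt.
\end{equation}

\subsection{Concentration of the empirical measure}\label{sec:emp}
For $\varphi=b,f$ write $\bar\varphi(t,z)=\varphi(t,\bnu(t),z,\gamma(t,z))$. We measure how well a lattice feedback $\pi$ represents $\gamma$ by
\[
d_\pi(t,x)=\sum_{\varphi\in\{b,f\}}|\varphi(t,\bnu(t),x,\pi(t,x))-\Pi\bar\varphi(t,x)|,\qquad\omega(\pi)=[d_\pi]_T.
\]

\begin{lemma}\label{lem:defect}
We have $\omega(\bar\pi)\le Ch$. If the minimizer is unique, then $\omega(\hat\pi)\to0$. Under Assumption \ref{A2}, $\omega(\hat\pi)\le Ch$.
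\end{lemma}
\begin{proof}
The first claim holds because $b$ and $f$ are Lipschitz in $x$. If the minimizer is unique, then $\gamma$ is almost everywhere the Dirac mass at $\hat\alpha(t,\bnu(t),z,DV(t,z))$. This point is continuous in $z$, so dominated convergence gives the second claim.

For the third, let $u$ and $u'$ be the minimizers at $(x,p)$ and $(x',p')$, where $|p|,|p'|\le\sup|DV|$. Adding the two inequalities from Assumption \ref{A2}(a) and using (b), we get
\[
2c|u-u'|^2\le C|u-u'|(|x-x'|+|p-p'|).
\]
Hence $d_{\hat\pi}\le C(h+\cE)$, where $\cE$ is the error from Lemma \ref{lem:lattice} for $v=V$.
\end{proof}

Fix $\pi$ and put $\theta=\theta_n+\omega(\pi)$. Let $\QQ$ be the law under which the queues are independent, with $\lambda_n,\mu_n$ evaluated at $(t,\bnu(t),X^i,\pi(t,X^i))$. Let $m(t)=\E_\QQ\nu^n(t)$.

\begin{proposition}\label{prop:conc}
(a) We have $\sup_tW_1(m(t),\bnu(t))\le C\theta$, and $\QQ(W^*\ge s)\le e^{-cns^2}$ for $s\ge C\theta$.

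(b) If all servers but at most one use $\pi$, then $\|W^*\|_4\le C\theta$, whatever the remaining server does.
\end{proposition}
\begin{proof}
\emph{Step 1: the mean.} Fix $\tau\in(0,T]$ and a $1$-Lipschitz function $\phi$ with $\phi(0)=0$. As in Proposition \ref{prop:hjb}, solve \eqref{lin} with $\psi=\bar bDv$ and $\bar y=\bar r=0$. The bounds of Lemma \ref{lem:reg} hold uniformly in $\tau$ and $\phi$. By \eqref{ito}, $\langle\phi,\bnu(\tau)\rangle=\langle v(0),\nu_0\rangle$.

Under $\QQ$, the integrand in \eqref{dynkin} is bounded by $C(\cE+d_\pi+h+\delta_n)$. Lemmas \ref{lem:queue}(i) and \ref{lem:lattice} give
\[
|\E_\QQ\phi(X^i(\tau))-v(0,X^i(0))|\le C(h+\delta_n+\omega(\pi)).
\]
Average over $i$ and use that $v(0,\cdot)$ is $C$-Lipschitz. This proves the first claim in (a).

\emph{Step 2: fluctuations under $\QQ$.} Let $\mathcal F$ be the class of path functionals $X\mapsto\phi(X(t))$, with $t\le T$ and $\phi$ as above. For a signed measure on paths, let $\|\cdot\|_{\mathcal F}$ be the supremum over $\mathcal F$ of the absolute value of the integral. Let $Q_i$ be the law of $X^i$ and $\bar Q=\frac1n\sum_iQ_i$.

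Take a uniform $\eps$-net $\{\phi_j\}$ with at most $e^{C/\eps}$ elements, and a time grid $\{t_l\}$ of mesh $\eps^2$. Let $O_l$ be the oscillation of the path on $[t_l,t_{l+1}]$. The brackets $\phi_j(X(t_l))\pm(\eps+O_l)$ cover $\mathcal F$, and by Lemma \ref{lem:queue}(iii) they have size at most $C\eps$ in $L^2(\bar Q)$. So the bracketing numbers satisfy $\log N_{[\,]}(\eps)\le C/\eps$ for $\eps\le L$. The bracketing inequality \cite[Corollary 19.35]{vdV} states that, for i.i.d.\ samples $\xi_j$ from $\bar Q$ and a class bounded by $L$,
\[
\E\Big\|\sum_{j=1}^n(\delta_{\xi_j}-\bar Q)\Big\|_{\mathcal F}\le C\sqrt n\int_0^L\sqrt{1+\log N_{[\,]}(\eps)}\,d\eps.
\]
The right side is at most $C\sqrt n$.

Our queues are not identically distributed. To pass to them, generate $\xi_j$ by choosing a uniform index $i_j$ and then sampling from $Q_{i_j}$. Conditional Jensen's inequality and the triangle inequality give $\E\|\sum_j(\delta_{\xi_j}-Q_{i_j})\|_{\mathcal F}\le C\sqrt n$. Given the indices, the summands are independent and centered, so deleting repeated indices does not increase this expectation. Each index occurs with the same probability, which is at least $\frac12$. Jensen's inequality, now over the indices, yields
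\[
\E_\QQ\sup_tW_1(\nu^n(t),m(t))=\frac1n\E_\QQ\Big\|\sum_i(\delta_{X^i}-Q_i)\Big\|_{\mathcal F}\le Cn^{-1/2}.
\]
Thus $\E_\QQ W^*\le C\theta$. Changing one path changes $W^*$ by at most $L/n$, so McDiarmid's inequality completes (a).

\emph{Step 3: change of measure.} Let $\PP$ be the law in (b), and let $Z$ be its density process with respect to $\QQ$. By Assumption \ref{A1}(b), the process in \eqref{girs} satisfies
\[
A(t)\le C_1\int_0^t(1+n\delta_n^2+nW(t')^2)\,dt'.
\]
Let $c$ be the constant in (a), and choose $K$ with $C_1e^2/(2K)\le c/3$. Take $s\ge C\theta$, with $C$ so large that (a) applies and $C_1T\delta_n^2\le cs^2/3$. Define
\[
\vartheta=\inf\{t\le T:W(t)\ge se^{Kt}\},\qquad B_j=\{j/K\le\vartheta<(j+1)/K\}.
\]
At the time $\sigma_j=\vartheta\wedge T\wedge\frac{j+1}K$ we have $A(\sigma_j)\le C+\frac23cns^2e^{2j}$. On $B_j$ we have $W^*\ge se^j$. By the Cauchy--Schwarz inequality, \eqref{girs} and (a),
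\[
\PP(B_j)^2\le\E_\QQ Z(\sigma_j)^2\;\QQ(W^*\ge se^j)\le Ce^{-cns^2/3}.
\]
Summing over $0\le j\le KT$ gives $\PP(W^*\ge se^{KT})\le Ce^{-cns^2/6}$. Since $\theta\ge n^{-1/2}$, part (b) follows.
\end{proof}

\subsection{The first order bound}\label{sec:pf1}
From now on $w,\Phi,\cE$ are given by Lemma \ref{lem:lattice} for $v=V$, and $\psi,\bar y,\bar r$ are as in Proposition \ref{prop:hjb} with $\nu=\bnu$. Define the regret of an action by
\[
\cG(t,x,u)=\cH(t,\bnu(t),x,u,DV(t,x))-\psi(t,x)\ge0.
\]
For every profile, \eqref{dynkin} gives the exact identity
\begin{equation}\label{cost}
J^i(\alpha)=w(0,X^i(0))+\E\Big[\int_0^T\big(\cG(t,X^i,\alpha^i)+\Psi(t,\nu^n,X^i,\alpha^i)\big)dt+\cB^i\Big].
\end{equation}
Here, with $p=DV(t,x_k)$ and with $\lambda_n,\mu_n,b$ evaluated at $(t,\eta,x_k,u)$,
\begin{align*}
\Psi(t,\eta,x_k,u)={}&\cH(t,\eta,x_k,u,p)-\cH(t,\bnu(t),x_k,u,p)+(\lambda_n-\mu_n-b)p\\
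&+\lambda_n(\Phi_{k+1}-p)-\mu_n(\Phi_k-p)+(\psi-\tilde\Pi\psi)(t,x_k)\\
&+(y(t,\eta)-\bar y(t))\mu_n1_{\{k=0\}}+(r(t,\eta)-\bar r(t))\lambda_n1_{\{k=N\}},
\end{align*}
and
\begin{align*}
\cB^i={}&g(\nu^n(T),X^i(T))-w(T,X^i(T))\\
&+\frac ah\int_0^T\big((y(t,\nu^n)-\bar y)1_{\{X^i=0\}}+(r(t,\nu^n)-\bar r)1_{\{X^i=L\}}\big)dt.
\end{align*}
The oscillation of $DV(t,\cdot)$ on $I_k$ is at most $2\cE(t,x_k)$. Therefore
\begin{equation}\label{psi}
|\Psi(t,\eta,x,u)|\le C\big(W_1(\eta,\bnu(t))+h+\delta_n+\cE(t,x)\big),\qquad|\cB^i|\le C\big(h+W^*(1+\Lambda^i)\big),
\end{equation}
where $\Lambda^i$ is the variable of Lemma \ref{lem:queue}(ii) for $X^i$.

\begin{proof}[Proof of Theorem \ref{thm:first}]
Suppose that the servers other than $i$ use $\pi$. By \eqref{psi}, Lemma \ref{lem:queue}, Lemma \ref{lem:lattice} and Proposition \ref{prop:conc}(b),
\begin{equation}\label{small}
\Big\|\int_0^T\sup_u|\Psi(t,\nu^n,X^i,u)|\,dt\Big\|_2+\|\cB^i\|_2\le C\theta.
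\end{equation}
Since $\cG\ge0$, the identity \eqref{cost} gives $J^i(\beta,\pi^{-i})\ge V(0,X^i(0))-C\theta$ for every $\beta$.

Optimality of $\gamma$ means that $\bar f+\bar bDV=\psi$ almost everywhere. Averaging over a cell gives $\cG(t,x,\pi(t,x))\le C(d_\pi+h+\cE)(t,x)$ for almost every $t$. Hence $J^i(\pi)\le V(0,X^i(0))+C\theta$. The theorem follows from these two bounds, Proposition \ref{prop:conc}(b) and Lemma \ref{lem:defect}.
\end{proof}

\begin{remark}\label{rem:pure}
The gap and cost bounds of Theorem \ref{thm:first} are also achieved by $U$-valued feedbacks. Fix $n$ and divide $[0,T]$ into $j$ equal intervals. There are finitely many possible values of $(\nu^n,X^i)$. By Lyapunov's convexity theorem there is a $U$-valued feedback $\pi_j$ that gives the same integrals of $\lambda_n,\mu_n,f$ as $\bar\pi$, over each interval and at each of these values. The cost of the profile and the best response value solve finite systems of ordinary differential equations. These systems are Lipschitz in the unknown, and the feedback enters only linearly through those coefficients. By the Arzel\`a--Ascoli theorem and uniqueness, $J^i(\pi_j)\to J^i(\bar\pi)$ and $\Gap_i(\pi_j)\to\Gap_i(\bar\pi)$ as $j\to\infty$.
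\end{remark}

\begin{remark}\label{rem:rough}
Without Assumption \ref{A1}(b), the left side of \eqref{first} still tends to zero when $\theta_n\to0$, for either feedback. This recovers \cite[Theorem 4.1]{BBC} under its own hypotheses. Indeed, that assumption was used only in Step 3. Instead, apply Dynkin's formula to the function $w$ of Step 1 under $\PP$, and average over the queues. The integrand gains an error of at most $CW(t)$, the deviating server contributes $O(1/n)$, and the averaged martingale has variance $O(1/n)$. For fixed $\tau$ and $\phi$ we get
\[
|\langle\phi,\nu^n(\tau)-\bnu(\tau)\rangle|\le C\int_0^\tau W(t)\,dt+\zeta_n,\qquad\E|\zeta_n|\to0,
\]
with $C$ independent of $\phi$. Finite nets of test functions and Gronwall's lemma give $\E W(\tau)\to0$. The fourth moment bound in Lemma \ref{lem:queue}(iii) upgrades this to $\|W^*\|_4\to0$, uniformly over deviations.
\end{remark}

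\subsection{The second order bound}\label{sec:pf2}
\begin{proof}[Proof of Theorem \ref{thm:second}]
Take $\pi=\hat\pi$. Then $\theta\le C\theta_n$ by Lemma \ref{lem:defect}, so the preceding proof gives \eqref{first}. Assumption \ref{A2} and the formula for $\Psi$ give
\begin{gather}
\cG(t,x,\hat\pi(t,x))=0,\qquad\cG(t,x,u)\ge c|u-\hat\pi(t,x)|^2,\label{coer}\\
|\Psi(t,\eta,x,u)-\Psi(t,\eta,x,u')|\le C|u-u'|\big(W_1(\eta,\bnu(t))+\delta_n+\cE(t,x)\big).\label{incr}
\end{gather}
Let server $i$ deviate to $\beta$. Write $\E$ for the resulting expectation and $\E'$ for the expectation under $\hat\pi$. Put
\[
\cD_i^2=\E\int_0^T|\beta(t)-\hat\pi(t,X^i)|^2dt,\qquad\Xi=\int_0^T\Psi(t,\nu^n,X^i,\hat\pi(t,X^i))\,dt+\cB^i.
\]
By \eqref{cost}, \eqref{coer}, \eqref{incr} and the Cauchy--Schwarz inequality,
\[
J^i(\beta,\hat\pi^{-i})-J^i(\hat\pi)\ge c\cD_i^2-C\theta_n\cD_i+\E\Xi-\E'\Xi.
\]
The variable $\Xi$ is the same functional of the paths under both laws. By \eqref{small}, its $L^2$ norm is at most $C\theta_n$ under each. The two laws differ only in the rates of queue $i$, so $\E A(T)\le C\cD_i^2$. Now \eqref{hell} gives $|\E\Xi-\E'\Xi|\le C\theta_n\cD_i$. The saving from the deviation is therefore at most $C\theta_n\cD_i-c\cD_i^2\le C\theta_n^2$.
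\end{proof}

\section{Convergence of all equilibria}\label{sec:conv}

The next assumption is the Lasry--Lions condition. It is the uniqueness assumption of \cite{BBC}, stated for the rates rather than for their difference.
\begin{assumption}\label{A3}
The functions $\lambda_n,\mu_n,y,r$ do not depend on $\eta$, and $f=f_0(t,\eta,x)+f_1(t,x,u)$. For $F=f_0(t,\cdot,\cdot)$ and for $F=g$,
\[
\langle F(\eta,\cdot)-F(\eta',\cdot),\eta-\eta'\rangle\ge0\qquad\text{for all }\eta,\eta'.
\]
\end{assumption}

\begin{theorem}\label{thm:conv}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Let $\alpha$ be any profile and $\eps=\frac1n\sum_i\Gap_i(\alpha)$. Then
\begin{equation}\label{conv}
\E\sup_{t\le T}W_1(\nu^n(t),\bnu(t))^2+\frac1n\sum_{i=1}^n\E\int_0^T|\alpha^i(t)-\hat\pi(t,X^i(t))|^2dt\le C(\eps+\theta_n^2),
\end{equation}
and for every $i$,
\begin{equation}\label{val}
|J^i(\alpha)-V(0,X^i(0))|\le\Gap_i(\alpha)+C(\sqrt\eps+\theta_n).
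\end{equation}
If parts (a) and (b) of Assumption \ref{A2} are replaced by uniqueness of the minimizer, the left side of \eqref{conv} still tends to zero whenever $\eps+\theta_n\to0$.
\end{theorem}
The profile need not be symmetric or Markovian. In particular, the other servers may react strongly to a single queue, so Proposition \ref{prop:conc}(b) does not apply.

\begin{proof}
Take $\pi=\hat\pi$, with $\theta,\QQ,m$ as in Section \ref{sec:emp}. Let $\PP$ be the law under $\alpha$ and $\PP^i$ the law under $(\hat\pi,\alpha^{-i})$. Let $Z^i$ be the density process of $\PP^i$ with respect to $\PP$. Put
\[
\cD_i^2=\E\int_0^T|\alpha^i-\hat\pi(t,X^i)|^2dt,\qquad\cD^2=\frac1n\sum_i\cD_i^2.
\]
By \eqref{girs}, $\E Z^i(t)^2\le C$ and $\E(\sqrt{Z^i(t)}-1)^2\le C\cD_i^2$. Define
\[
\rho(t)=\frac1n\sum_iZ^i(t)\delta_{X^i(t)},\qquad\bar Z(t)=\frac1n\sum_iZ^i(t),\qquad\hat\rho(t)=\rho(t)/\bar Z(t).
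\]

\emph{Step 1: $\hat\rho$ is close to $\bnu$.} Fix $\tau$ and a function $\phi$ on $S$ with $|\phi|\le1$. Let $\varphi(t,x)$ be the expectation of $\phi(X(\tau))$ for a single queue that uses $\hat\pi$ and starts from $x$ at time $t$. The rates do not depend on $\eta$, so $\varphi(t,X^i(t))$ is a $\PP^i$-martingale. Hence $Z^i(t)\varphi(t,X^i(t))$ is a $\PP$-martingale. It is bounded in $L^2$, has finite variation, and jumps only when $X^i$ jumps. These $n$ martingales are therefore orthogonal, and
\[
\|\langle\phi,\rho(\tau)-m(\tau)\rangle\|_2\le Cn^{-1/2}.
\]
Take $\phi=1$, and then take $\phi=1_{[0,x]}$ and integrate over $x$. Since $\|\rho-\hat\rho\|_{TV}=|\bar Z-1|$, Proposition \ref{prop:conc}(a) gives
\begin{equation}\label{rho1}
\|\bar Z(\tau)-1\|_2+\|W_1(\hat\rho(\tau),\bnu(\tau))\|_2\le C\theta.
\end{equation}

\emph{Step 2: $\hat\rho$ is close to $\nu^n$ in total variation.} For $z\ge0$ we have $|z-1|=(z-1)+2(1-z)^+\le(z-1)+4|\sqrt z-1|$. Thus
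\[
\|\hat\rho-\nu^n\|_{TV}\le|\bar Z-1|+\frac1n\sum_i|Z^i-1|\le2|\bar Z-1|+\frac4n\sum_i|\sqrt{Z^i}-1|.
\]
It follows that
\begin{equation}\label{rho2}
\big\|\,\|\hat\rho(\tau)-\nu^n(\tau)\|_{TV}\big\|_2\le C(\cD+\theta).
\end{equation}
As $W_1\le L\|\cdot\|_{TV}$, we also have $\|W(\tau)\|_2\le C(\cD+\theta)$.

\emph{Step 3: monotonicity.} Let $F$ be $f_0(\tau,\cdot,\cdot)$ or $g$, and write $F_\eta=F(\eta,\cdot)$. At time $\tau$,
\begin{align*}
\langle F_{\nu^n}-F_{\bnu},\rho-\nu^n\rangle={}&\langle F_{\nu^n}-F_{\hat\rho},\hat\rho-\nu^n\rangle+\langle F_{\hat\rho}-F_{\bnu},\hat\rho-\nu^n\rangle\\
&+(\bar Z-1)\langle F_{\nu^n}-F_{\bnu},\hat\rho\rangle.
\end{align*}
The first term is nonpositive by Assumption \ref{A3}. The second is at most $CW_1(\hat\rho,\bnu)\|\hat\rho-\nu^n\|_{TV}$, and the third is at most $C|\bar Z-1|W(\tau)$. By \eqref{rho1} and \eqref{rho2}, the expectation of the sum is at most $C\theta(\cD+\theta)$. Put
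\[
\Gamma^i=\int_0^T\big(f_0(t,\nu^n,X^i)-f_0(t,\bnu,X^i)\big)dt+g(\nu^n(T),X^i(T))-g(\bnu(T),X^i(T)).
\]
Writing $\E^i$ as an expectation under $\PP$ with density $Z^i$, we conclude that
\begin{equation}\label{mono}
\frac1n\sum_i(\E^i\Gamma^i-\E\Gamma^i)\le C\theta(\cD+\theta).
\end{equation}

\emph{Step 4: the Nash property.} Under Assumption \ref{A3}, the identity \eqref{cost} becomes
\begin{equation}\label{cost2}
J^i=w(0,X^i(0))+\E\Big[\int_0^T\big(\cG(t,X^i,\alpha^i)+\Psi(t,\bnu,X^i,\alpha^i)\big)dt+\cB_0^i+\Gamma^i\Big],
\end{equation}
where $\cB_0^i=g(\bnu(T),X^i(T))-w(T,X^i(T))=O(h)$. The terms involving $\Psi$ and $\cB_0^i$ no longer contain $\nu^n$. By \eqref{psi} and Lemma \ref{lem:queue}(i), they have $L^2$ norm at most $C\theta$ under every profile. Treating them with \eqref{incr} and \eqref{hell}, as in the proof of Theorem \ref{thm:second}, we obtain
\[
\Gap_i(\alpha)\ge J^i(\alpha)-J^i(\hat\pi,\alpha^{-i})\ge c\cD_i^2-C\theta\cD_i-(\E^i\Gamma^i-\E\Gamma^i).
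\]
Average over $i$ and use \eqref{mono}. This gives $c\cD^2\le\eps+C\theta(\cD+\theta)$, and so $\cD^2\le C(\eps+\theta^2)$.

\emph{Step 5: conclusion.} By \eqref{girs}, $\Ent(\PP|\QQ)\le Cn\cD^2$. Proposition \ref{prop:conc}(a) gives $\log\E_\QQ e^{c'n(W^*)^2}\le Cn\theta^2$ for a small $c'>0$. The entropy inequality $\E\Xi\le\Ent(\PP|\QQ)+\log\E_\QQ e^\Xi$ then yields
\begin{equation}\label{ent}
\E(W^*)^2\le C(\cD^2+\theta^2).
\end{equation}
Since $\theta\le C\theta_n$, this proves \eqref{conv}.

Next, $|\Gamma^i|\le CW^*$ and $\E^iW^*\le C\|W^*\|_2$. So \eqref{cost2} gives
\[
J^i(\alpha)\ge V(0,X^i(0))-C(\sqrt\eps+\theta_n),\qquad J^i(\hat\pi,\alpha^{-i})\le V(0,X^i(0))+C(\sqrt\eps+\theta_n).
\]
Together with $J^i(\alpha)\le J^i(\hat\pi,\alpha^{-i})+\Gap_i(\alpha)$, these prove \eqref{val}.

For the last assertion, $\theta\to0$ by Lemma \ref{lem:defect}, and Steps 1--3 and \eqref{ent} remain valid. Bounding the error terms in \eqref{cost2} by their absolute values gives
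\[
\frac1n\sum_i\E\int_0^T\cG(t,X^i,\alpha^i)\,dt\le\eps+C\theta.
\]
By continuity and compactness, $\cG$ is bounded away from zero where $|u-\hat\pi(t,x)|$ is bounded away from zero, uniformly in $n$. Hence $\cD\to0$, and \eqref{ent} completes the proof.
\end{proof}

\section{Sharpness}\label{sec:ex}

In all the examples $\lambda_n=u$, $\mu_n=0$ and $y=r=0$. Every queue starts at $0$, and $\nu_0=\delta_0$. Thus $\theta_n=n^{-1/2}+e_n^{-1/2}$.

\subsection{The rates are optimal}
Call a profile \emph{decentralized} if each strategy depends only on the path of its own queue. In the examples below, the queues are then independent.

\begin{proposition}\label{prop:sharp}
Let $U=[0,L]$ and $g=0$. Put $F_1(z)=|z|+z^2$ and $F_2(z)=z^2$. For $j=1,2$ and large $n$ the following hold.

(a) If $f=F_j(u-\int x\,d\eta)$, every decentralized profile has gap at least $cn^{-j/2}$.

(b) Let $\nu^0$ be the flow of the uncontrolled diffusion, and $f=F_j(u-W_1(\eta,\nu^0(t)))$. Then $(\nu^0,\gamma\equiv0)$ solves the MFG, and $\bar\pi=\hat\pi\equiv0$ has gap at least $c\theta_n^j$.

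(c) If $f=u^2$ and all servers use a constant action $s\in[0,L]$, then $\eps=Ts^2$ and the left side of \eqref{conv} is at least $c(\eps+\theta_n^2)$.
\end{proposition}
In (a) and (b), the games with $j=2$ satisfy Assumption \ref{A2}, and those with $j=1$ satisfy all of it except part (b). The game in (c) satisfies all our assumptions. Hence the rates in Theorems \ref{thm:first} and \ref{thm:second} and in \eqref{conv} cannot be improved, and Assumption \ref{A2}(b) cannot be dropped from Theorem \ref{thm:second}.

\begin{proof}
Let $t\ge T/2$. By Lemma \ref{lem:queue}(i), every $X^i(t)$ has variance at least $c$. For independent queues, comparing the second and fourth central moments of their sum gives
\begin{equation}\label{anti}
\inf_z\E\Big|z-\frac1n\sum_{i=2}^nX^i(t)\Big|\ge cn^{-1/2}.
\end{equation}
In (a) and (b), a server that observes $\nu^n$ can make its cost zero. So the gap equals the cost. Conditioning on the path of queue $1$ and using \eqref{anti} proves (a).

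In (b) we have $V=0$, and the cost is $\E\int_0^TF_j(W(t))\,dt$. The distance $W(t)$ is at least the difference of the means of $\nu^n(t)$ and $\nu^0(t)$, so $\E W(t)\ge cn^{-1/2}$. Also $W(t)\ge\int\operatorname{dist}(x,S)\,\nu^0(t)(dx)\ge ch$, because $\nu^0(t)$ has a bounded density. This proves (b).

In (c) the MFG solution is again $(\nu^0,0)$. The same argument gives $\E W(T)\ge c\theta_n$, and the second term in \eqref{conv} equals $Ts^2$.
\end{proof}

\subsection{Uniqueness does not replace monotonicity}
Lacker \cite{La20} showed that limits of equilibria can carry randomness that the MFG solutions do not describe. The next example shows that this can happen even when the MFG solution is unique. Non-convergence despite uniqueness occurs in the discrete models of \cite{DGG} through punishment. Here the servers instead use a jump of one queue as a public coin.

\begin{proposition}\label{prop:sun}
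There is a game with the following properties. It satisfies Assumptions \ref{A1} and \ref{A2}, and all of Assumption \ref{A3} except the monotonicity of $g$. Its MFG has a unique solution. There are profiles whose gaps tend to zero and for which $\liminf_n\E W(T)>0$.
\end{proposition}
\begin{proof}
Let $T=2$, $U=[-1,1]$, $f=u^2/2$ and $g(\eta,x)=G(\eta)x$. The Lipschitz function $G$, with values in $[0,1]$, is chosen below.

For a $1$-Lipschitz terminal cost $\phi$ at time $t_1$, the value function is $-2a\log P_{t_1-t}e^{-\phi/2a}$. It is $1$-Lipschitz, as one sees by even periodic extension, so the constraint on $u$ is inactive. The optimal process is a Doob transform. Its transition density from time $t$ to time $t_1$ is
\[
p_{t_1-t}(z,x)\,e^{-\phi(x)/2a}\big/P_{t_1-t}e^{-\phi/2a}(z).
\]
In particular, the terminal cost $sx$ with $s\in[0,1]$ leads to the terminal law $\eta_s$ with density proportional to $e^{-sx/2a}p_2(0,x)$.

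Now suppose that the terminal cost is $\xi x$, where $\xi\in\{0,1\}$ is a fair coin revealed at time $1$. Put $\varphi=P_1e^{-x/2a}$ and $V_1=-2a\log\varphi$. The value at time $1$ is $\xi V_1$, so on $[0,1]$ a server faces the terminal cost $V_1/2$. Its law $\zeta$ at time $1$ has density proportional to $p_1(0,\cdot)\varphi^{1/2}$. Its law at time $2$, given $\xi$, is $\zeta_\xi$, where
\[
\zeta_0=P_1\zeta,\qquad\zeta_1\propto e^{-x/2a}\,P_1\big[p_1(0,\cdot)\varphi^{-1/2}\big].
\]

We claim that $\zeta_1$ does not belong to the compact set $\mathcal C=\{\eta_s:0\le s\le1\}\cup\{\zeta_0\}$. By the Neumann condition, the logarithmic derivatives at $0$ of the densities of $\eta_s,\zeta_0,\zeta_1$ are $-s/2a$, $0$ and $-1/2a$. So the only possibility is $\zeta_1=\eta_1$. Since $P_1$ is injective, this would make $\varphi$ constant, and hence also $e^{-x/2a}$. The claim follows. Define
\[
G(\eta)=\min\big\{1,\;W_1(\eta,\mathcal C)/W_1(\zeta_1,\mathcal C)\big\}.
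\]
Any MFG solution has $\bnu(2)=\eta_s$ with $s=G(\bnu(2))$. This forces $s=0$, so the uncontrolled diffusion gives the unique solution. On the other hand, $G(\zeta_\xi)=\xi$. Thus each of the two branches solves the MFG on $[1,2]$ with initial law $\zeta$.

In the $n$-server game, let $\xi_n=1$ if queue $1$ jumps during $(1-h,1]$ and its first such jump is upward. Otherwise let $\xi_n=0$. On $[0,1]$, all servers use the feedback $\hat\pi$ for the terminal cost $V_1/2$. On $(1,2]$, they use the feedback $\hat\pi$ of branch $\xi_n$.

Let server $i$ deviate arbitrarily. All estimates below are uniform in the deviation. By Lemma \ref{lem:queue}(i), queue $1$ is in the interior at time $1-h$ with probability $1-O(h)$. On that event, the conditional probability of $\xi_n=1$ given the past is $\frac12+O(h)$. By Lemma \ref{lem:queue}(iii),
\[
\E[\xi_nV_1(X^i(1))]=\tfrac12\E V_1(X^i(1))+O(\sqrt h).
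\]
Proposition \ref{prop:conc}(b) on $[0,1]$ gives $\E W_1(\nu^n(1),\zeta)\to0$. Apply Theorem \ref{thm:second} on $[1,2]$, conditionally on the past. It shows that the total cost of server $i$ is at least
\[
\E\Big[\int_0^1\tfrac12|\alpha^i(t)|^2dt+\tfrac12V_1(X^i(1))\Big]-o(1),
\]
with equality up to $o(1)$ if it does not deviate. Theorem \ref{thm:second} on $[0,1]$ now shows that the gaps tend to zero. Finally, \eqref{first} on $[1,2]$ gives $\E W_1(\nu^n(2),\zeta_{\xi_n})\to0$ under the profile. Since $\PP(\xi_n=1)\to\frac12$ and $\zeta_1\ne\eta_0=\bnu(2)$, the proof is complete.
\end{proof}

The equilibria in this example are approximate. We do not know whether exact equilibria can fail to converge when the MFG solution is unique.

\end{document}
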